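\documentclass[12pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb}

\calclayout

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}

\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Chat}{\widehat{\mathbb{C}}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\CP}{CP}
\DeclareMathOperator{\CV}{CV}

\begin{document}

\title[Critical Points and Values in Runge's Theorem]{An Elementary Approach to Critical Points and Values in Runge's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

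\begin{abstract}
Bishop and Lazebnik used quasiconformal folding to show that the approximants in Runge's theorem can be chosen with their critical points in a given domain containing the compact set $K$, and their critical values near the polynomially convex hull of $f(K)$. We give a short proof in which the approximant is written down by a formula and no quasiconformal maps appear. The proof also places the poles exactly, which answers a question of theirs, and it shows that the hull is not needed in the polynomial case.
\end{abstract}

\maketitle

\section{Introduction}

Runge's theorem, in the form that lets one choose the poles, reads as follows.

\begin{thm}[{\cite{Run85}, \cite[Theorem 13.6]{Rud87}}]\label{runge}
Suppose $K\subset\C$ is compact and $P\subset\Chat\setminus K$ meets every component of $\Chat\setminus K$. Then every function analytic near $K$ is a uniform limit on $K$ of rational functions with no poles outside $P$.
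\end{thm}

Bishop and Lazebnik \cite{BL24} proved that the critical points and critical values of the approximants can be controlled as well. Our purpose is to derive their results from Theorem \ref{runge} by a short argument. We need some notation to state them.

\begin{notation}
Compact sets are assumed non-empty. For a compact $K\subset\C$, write $\|f\|_K:=\sup_K|f|$ and $N_\varepsilon K:=\{z:\dist(z,K)<\varepsilon\}$. The \emph{hull} $\widehat K$ is obtained by adding to $K$ its bounded complementary components, and $K$ is \emph{full} if $K=\widehat K$. For a rational function $r$, let $\CP(r)$ be the set of points of $\Chat$, other than poles, at which $r$ is not locally injective, and let $\CV(r):=r(\CP(r))$.
\end{notation}

\begin{thmx}[Polynomial Runge$+$]\label{thmA}
Suppose $K$ is a full compact subset of a domain $\cD\subset\C$, the function $f$ is analytic near $K$, and $\varepsilon>0$. Then some polynomial $p$ satisfies $\|p-f\|_K<\varepsilon$ together with
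\begin{enumerate}
\item $\CP(p)\subset\cD$,
\item $\CV(p)\subset N_\varepsilon f(K)$.
\end{enumerate}
\end{thmx}

This contains Theorem A of \cite{BL24}, which has the larger set $N_\varepsilon\widehat{f(K)}$ in (2). For compact sets that are not full, the statement is the following.

\begin{thmx}[Rational Runge$+$]\label{thmB}
Suppose $K$ is a compact subset of a domain $\cD\subset\C$, the function $f$ is analytic near $K$, and $P$ consists of one point from each component of $\Chat\setminus K$. There is a finite set $P'\subset P$ with the following property. For every $\varepsilon>0$, some rational function $r$ satisfies $\|r-f\|_K<\varepsilon$ together with
\begin{enumerate}
\item $r^{-1}(\infty)=P'$,
\item $\CP(r)\subset\cD$,
\item $\CV(r)\subset N_\varepsilon\widehat{f(K)}$.
\end{enumerate}
\end{thmx}

This contains Theorem B of \cite{BL24}, where the set of poles is an $\varepsilon$-perturbation of $P'$. The closing remark of that paper asks whether the perturbation can be avoided, and (1) shows that it can.

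Such results are motivated by complex dynamics, where examples are often built by approximation (as in \cite{EL87}), and where the behavior of a map is governed by its critical orbits. The proof in \cite{BL24}, which is the only earlier one we know, first approximates $f$ by proper maps. It extends these to quasiregular maps of the sphere by quasiconformal folding \cite{Bis15} and several interpolations, and then applies the measurable Riemann mapping theorem. That construction also describes the global geometry of the approximant, which we do not attempt here.

Let us outline our proof. The approximant is
\begin{equation}\label{formula}
r=w_0+\left(1+\frac{g-\ell^{\,m}}{A^m}\right)^{A^m}.
\end{equation}
Here $w_0$ is a point close to $f(K)$, the function $g$ is a Runge approximant of $\log(f-w_0)$, the function $\ell$ is rational with $|\ell|<1$ on $K$, and $A$ is an integer exceeding the moduli of the critical values of $\ell$. For large $m$ we have $r\approx w_0+e^g\approx f$ on $K$. The critical points of $r$ are of three kinds.
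\begin{enumerate}
\item Points where the bracket in (\ref{formula}) vanishes. There $r=w_0$.
\item Points where $\ell^m$ is small. There $r\approx w_0+e^g$, which is near $f(K)$.
\item Critical points of $\ell$ at which $v=\ell(z)$ has modulus greater than $1$.
\end{enumerate}
The third kind is the real obstacle when $K$ is disconnected, since $g-\ell^m$ has enormous critical values $-v^m$ there. But only finitely many $v$ occur, so we can choose $m$ to make all the powers $v^m$ point almost along the positive real axis. The outer polynomial in (\ref{formula}) behaves like the exponential, and so it sends these critical values close to $w_0$. This choice of $m$ takes the place of folding.

We construct $\ell$ in Section \ref{sec_lemniscates}, locate the critical points of $g-\ell^m$ in Section \ref{sec_power}, and prove the theorems in Section \ref{sec_proofs}. Beyond Theorem \ref{runge}, their proofs use only a first course in complex analysis and Janiszewski's theorem from plane topology.

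Several of the ingredients come from earlier work. Adding a high power of a lemniscate polynomial in order to confine critical points is the device behind the recent counterexample to Smale's mean value conjecture, found by GPT-6 Astra and developed by Adamczewski and Colbrook \cite{AC26} and by Jatar and Ng \cite{JN26}. In that setting the lemniscate is one Jordan curve, so the third kind of critical point does not occur. Lemma \ref{power} extends the estimate in \cite[Section 4]{JN26} to allow for it. Moving critical values by post-composition goes back at least to Belyi \cite{Bel79}, and it is combined with Runge's theorem in \cite{FHLT26}. Lemma \ref{hilbert} is a form of Hilbert's lemniscate theorem \cite{Hil97}, proved by the classical method of Fekete points (see \cite[Section 5.5]{Ran95}); finer results on rational lemniscates are in \cite{BEL24}. Joining components by arcs, as in Lemma \ref{connect}, is also a step in \cite{BL24}. What we believe to be new is the formula (\ref{formula}), with its choices of $\ell$ and $m$.

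\section{Approximation by Lemniscates}\label{sec_lemniscates}

The goal of this section is Proposition \ref{twolevels}, which supplies the function $\ell$ and the integer $A$ in (\ref{formula}).

\begin{notation}\label{setup}
In Sections \ref{sec_lemniscates} and \ref{sec_power}, $K\subset\C$ is a compact set with finitely many complementary components, $P$ consists of one point from each component of $\Chat\setminus K$, and $\cD$ is a domain containing $K$. We assume that $\infty\in P$ and $\cD\cap P=\emptyset$. Let $\cR$ be the algebra of rational functions with no poles outside $P$, and let $\cR^*:=\{u\in\cR:u^{-1}(\infty)=P\}$. For Theorem \ref{thmA} one only needs $P=\{\infty\}$, and then $\cR^*$ is the set of non-constant polynomials.
\end{notation}

\begin{definition}
A compact set $E$ with $K\subset E\subset\C\setminus P$ is \emph{admissible} if every component of $\Chat\setminus E$ meets $P$.
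\end{definition}

\begin{rem}\label{maxprinciple}
Let $u\in\cR^*$ and $t>0$. By the maximum principle, each component of $\{|u|>t\}$ contains a pole of $u$, and each component of $\{|u|<t\}$ contains a zero. The closure of the latter set is $\{|u|\le t\}$. Hence:
\begin{enumerate}
\item $\{|u|\le t\}$ has finitely many components, and is admissible if it contains $K$;
\item $\{|u|\le t\}$ is connected if it has a connected subset containing all zeros of $u$.
\end{enumerate}
\end{rem}

The next two lemmas are classical in substance. We include proofs for completeness.

\begin{lem}\label{hilbert}
Let $E$ be admissible and let $U\subset\C$ be an open set containing $E$. There is $q\in\cR^*$, with all its zeros in $E$, such that $|q|<1$ on $E$ and $|q|>2$ on $\Chat\setminus U$.
\end{lem}

\begin{proof}
If $E$ is finite, then $P=\{\infty\}$ and a large multiple of $\prod_{a\in E}(z-a)$ will do. So let $E$ be infinite. We may assume that $\overline U$ is a compact subset of $\C\setminus P$. Put $k:=|P|$ and $\omega(z):=\prod_{p\in P\setminus\{\infty\}}(z-p)$. The functions in $\cR$ whose poles have order at most $n$ form the space $\cR_n=\{Q/\omega^n: Q\text{ a polynomial},\ \deg Q\le kn\}$. Choose $a_0,\dots,a_{kn}\in E$ to maximize
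\begin{equation}\label{fekete}
\prod_{i<j}|a_i-a_j|\cdot\prod_i|\omega(a_i)|^{-n}.
\end{equation}
These points are distinct. Define
\[
q_n(z):=\frac{c_n}{\omega(z)^{n}}\prod_i(z-a_i),\qquad \lambda_i(z):=\frac{q_n(z)}{(z-a_i)\,q_n'(a_i)},
\]
with $c_n$ chosen so that $\|q_n\|_E=1$. Then $q_n\in\cR^*$, and Lagrange's formula gives $u=\sum_iu(a_i)\lambda_i$ for all $u\in\cR_n$. Replacing $a_i$ by $z$ multiplies (\ref{fekete}) by $|\lambda_i(z)|$. Therefore $|\lambda_i|\le1$ on $E$, which implies $1\le\diam(E)\,|q_n'(a_i)|$. It follows that
\begin{equation}\label{lagrange}
|u(z)|\le(kn+1)\,\frac{\diam E}{\dist(z,E)}\,|q_n(z)|\,\|u\|_E\qquad\text{for }u\in\cR_n,\ z\in\partial U.
\end{equation}

Fix $z_0\in\partial U$. Theorem \ref{runge}, applied on $E\cup\{z_0\}$, gives $d\geq1$ and $u\in\cR_d$ with $\|u\|_E\le1$ and $|u|>2$ near $z_0$. Using $u^{\lfloor n/d\rfloor}$ in (\ref{lagrange}), we see that $|q_n|\to\infty$ uniformly near $z_0$ in $\partial U$. By compactness, $|q_n|>4$ on $\partial U$ for large $n$. The maximum principle for $1/q_n$ extends this inequality to $\Chat\setminus U$. Take $q:=q_n/2$.
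\end{proof}

We recall Janiszewski's theorem \cite[Section 1.1]{Pom92}: if two compact subsets of $\Chat$ have connected intersection, and neither separates the points $x$ and $y$, then their union does not separate $x$ and $y$.

\begin{lem}\label{connect}
An admissible set $E\subset\cD$ with finitely many components is contained in a connected admissible set $L\subset\cD$.
\end{lem}

\begin{proof}
If $E$ is disconnected, write it as a union of two disjoint compact sets $E_1$, $E_2$. Since $\cD$ is a domain, it contains a simple polygonal arc from $E_1$ to $E_2$. Passing to a subarc $\gamma$, we may assume that only the two endpoints lie in $E$. For each $x\notin E\cup\gamma$ there is $p\in P$ that $E$ does not separate from $x$. By Janiszewski's theorem, $E_1\cup\gamma$ does not separate $x$ from $p$, and by a second application neither does $(E_1\cup\gamma)\cup E_2$. So $E\cup\gamma$ is admissible, and it has fewer components than $E$. Now repeat.
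\end{proof}

We want to control $|\ell|$ at two levels. The low level will cut out a small neighborhood of $K$. The high level will enclose every critical point while staying inside $\cD$.

\begin{prop}\label{twolevels}
Let $U$ be open with $K\subset U\subset\cD$. There are $\ell\in\cR^*$, an integer $A\ge2$, and an open set $X$ with $K\subset X\subset U$, such that:
\begin{enumerate}
\item $|\ell|<1$ on $K$ and $|\ell|>1$ on $\partial X$,
\item $|\ell|>2A$ on $\Chat\setminus\cD$,
\item every $v\in\CV(\ell)$ satisfies $|v|<A$ and $|v|\neq1$.
\end{enumerate}
\end{prop}

\begin{proof}
Apply Lemma \ref{hilbert} to $K$ and $U$, call the resulting function $s$, and put $X:=\{|s|<2\}$. By Remark \ref{maxprinciple}(1) and Lemma \ref{connect}, $\overline X$ lies in a connected admissible set $L\subset\cD$. Apply Lemma \ref{hilbert} to $L$ and $\cD$ to obtain $q$. The set $Y:=\{|q|\le1\}$ contains $L$, and it is connected by Remark \ref{maxprinciple}(2). Put $M:=2\|s\|_Y$, fix an integer $A>M$ with $A\geq2$, and define
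\[
\ell:=s\cdot(1-q^n)\in\cR^*.
\]
As $n\to\infty$, we have $\ell\to s$ uniformly on $L$, while $|\ell|\ge2(2^n-1)$ off $\cD$. So we may fix $n$ for which (1) and (2) hold.

The zeros of $\ell$ lie in $Y$, and $|\ell|\le M$ on $Y$. Thus $\{|\ell|\le M\}$ is connected, again by Remark \ref{maxprinciple}(2), and so each component $\Delta$ of $\{|\ell|>M\}$ is simply connected. Moreover $\Delta$ contains a pole of $\ell$, and only one, because $\Delta$ misses $K$. Let $\psi:\mathbb D\to\Delta$ be a Riemann map sending $0$ to this pole. Then $M/(\ell\circ\psi)$ is a proper self-map of $\mathbb D$, hence a finite Blaschke product. It vanishes only at $0$, so it is a monomial. Therefore $\CP(\ell)\cap\Delta=\emptyset$, and every $v\in\CV(\ell)$ satisfies $|v|\le M<A$.

Finally, multiply $\ell$ by a constant close to $1$ so that no critical value has modulus $1$. This preserves the strict inequalities already obtained, all of which hold on compact sets.
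\end{proof}

\section{Subtracting a High Power}\label{sec_power}

In this section we locate the critical points of $g-\ell^m$. We will take $g$ to be divisible by the following function $b$, so that the outer critical values can be computed exactly.

\begin{notation}\label{b_notation}
For $\ell\in\cR^*$ with no critical value of modulus $1$, let
\[
\cV:=\{v\in\CV(\ell):|v|>1\},\qquad b:=\prod_{v\in\cV}(\ell-v).
\]
Thus $b\in\cR$ has no zeros in $\{|\ell|\le1\}$, and $b=1$ if $\cV$ is empty.
\end{notation}

\begin{lem}\label{power}
Let $\ell$, $\cV$, $b$ be as in Notation \ref{b_notation}, let $g\in b\cR$, and put $h_m:=g-\ell^m$. There is a constant $C$ such that, for all large $m$:
\begin{enumerate}
\item $|h_m|\ge|\ell|^m/2$ wherever $|\ell|\ge2$, and in particular $h_m\in\cR^*$;
\item each $z\in\CP(h_m)$ satisfies $|\ell(z)|^m\le C/m$ or $\ell(z)\in\cV$.
\end{enumerate}
\end{lem}

\begin{proof}
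Choose $0<\rho<1$ so that $\ell$ has no critical value $v$ with $\rho\le|v|\le1$, and let $S$ be the compact subset $\{|\ell|\ge\rho\}$ of $\Chat$. If $c\in S$ is a zero of $\ell'$, then $\ell(c)\in\cV$. So $g$ vanishes at $c$ to at least the order of $\ell-\ell(c)$, and $g'/\ell'$ is analytic at $c$. Hence the only poles of $g$ and $g'/\ell'$ in $S$ are poles of $\ell$, and there are $C,d\geq1$ with
\begin{equation}\label{growth}
|g|\le C|\ell|^d\quad\text{and}\quad|g'/\ell'|\le C|\ell|^d\qquad\text{on }S.
\end{equation}
The first inequality gives (1).

For (2), let $z\in\CP(h_m)$ with $\ell(z)\notin\cV$. If $z\notin S$, then $|\ell(z)|^m<\rho^m\le C/m$ for large $m$. If $z\in S$, then $\ell'(z)\ne0$, so $h_m'(z)=0$ means that $m\,\ell(z)^{m-1}=g'(z)/\ell'(z)$. By (\ref{growth}), we get $|\ell(z)|^{m-1-d}\le C/m$. For $m>\max(C,d+1)$ this forces $|\ell(z)|<1$, and therefore $|\ell(z)|^m\le C/m$.
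\end{proof}

\section{Proof of the Main Theorems}\label{sec_proofs}

Theorems \ref{thmA} and \ref{thmB} will both follow from the next statement.

\begin{thm}\label{finite}
Suppose $K$ is a compact subset of a domain $\cD\subset\C$, and $\Chat\setminus K$ has finitely many components. Let $P$ consist of one point from each of them, let $f$ be analytic near $K$, and let $\varepsilon>0$. Then there is a rational function $r$ with
\[
\|r-f\|_K<\varepsilon,\qquad r^{-1}(\infty)=P,\qquad\CP(r)\subset\cD,\qquad\CV(r)\subset N_\varepsilon f(K).
\]
\end{thm}

\begin{proof}
Replace $\cD$ by $\cD\setminus P$, and make a M\"obius change of the variable $z$ so that $\infty\in P$. We are then in the setting of Notation \ref{setup}. Write $W:=N_\varepsilon f(K)$. Take a point $w_*\in f(K)$ of least real part, and put $w_0:=w_*-\varepsilon/2\in W$. Choose an open set $U$ with $K\subset U\subset\cD$ on which $f$ is analytic, takes values in $W$, and satisfies $\operatorname{Re}(f-w_0)>0$. Let $\ell$, $A$, $X$ be given by Proposition \ref{twolevels}, and let $\cV$, $b$ be as in Notation \ref{b_notation}.

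The set $Z:=\{|\ell|\le1\}$ is admissible, lies in $\cD$, and misses $\partial X$. So the function
\[
\varphi:=\begin{cases}\log(f-w_0)&\text{on }X,\\ \log(\varepsilon/2)&\text{on }\C\setminus\overline X\end{cases}
\]
is analytic near $Z$. Note that $w_0+e^\varphi$ equals $f$ on $K$ and maps $Z$ into $W$. Applying Theorem \ref{runge} to $\varphi/b$ on $Z$, we find $g\in b\cR$ so close to $\varphi$ on $Z$ that $F:=w_0+e^g$ satisfies
\begin{equation}\label{F}
\|F-f\|_K<\varepsilon\qquad\text{and}\qquad F(Z)\subset W.
\end{equation}

There is a sequence of integers $m\to\infty$ along which
\begin{equation}\label{dirichlet}
(v/|v|)^m\to1\qquad\text{for every }v\in\cV.
\end{equation}
This is Dirichlet's simultaneous approximation theorem: by compactness there are $n_j$ with $n_{j+1}-n_j\to\infty$ such that $(v/|v|)^{n_j}$ converges for each $v\in\cV$, and we take $m=n_{j+1}-n_j$. From now on $m$ is a large member of this sequence. Define
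\[
h_m:=g-\ell^m,\qquad r_m:=w_0+\left(1+\frac{h_m}{A^m}\right)^{A^m}.
\]
By Lemma \ref{power}(1), the set of poles of $r_m$ is exactly $P$.

Let $C$ be as in Lemma \ref{power}, and let $Z_m:=\{|\ell|^m\le C/m\}$. For large $m$ we have $K\subset Z_m\subset Z$. On $Z_m$ we have $|h_m-g|\le C/m$, and $g$ is bounded on $Z$. Since $(1+w/n)^n\to e^w$ uniformly on bounded sets, $\|r_m-F\|_{Z_m}\to0$. As $F(Z)$ is compact and $W$ is open, (\ref{F}) gives
\begin{equation}\label{inner}
\|r_m-f\|_K<\varepsilon\qquad\text{and}\qquad r_m(Z_m)\subset W
\end{equation}
for large $m$.

It remains to show that every $z\in\CP(r_m)$ satisfies $z\in\cD$ and $r_m(z)\in W$. By the chain rule and Lemma \ref{power}(2), there are three cases.

\smallskip
\noindent\emph{Case 1: $h_m(z)=-A^m$.} Here $r_m(z)=w_0\in W$. Off $\cD$ we have $|h_m|\ge(2A)^m/2>A^m$, by Proposition \ref{twolevels}(2) and Lemma \ref{power}(1). Hence $z\in\cD$.

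\smallskip
\noindent\emph{Case 2: $z\in Z_m$.} Here $z\in Z\subset\cD$, and $r_m(z)\in W$ by (\ref{inner}).

\smallskip
\noindent\emph{Case 3: $v:=\ell(z)\in\cV$.} Here $1<|v|<A$, so $z\in\cD$ by Proposition \ref{twolevels}(2). Also $b(z)=0$, so $g(z)=0$ and $h_m(z)=-v^m$. Using first $(v/A)^m\to0$ and then (\ref{dirichlet}), we obtain
\[
r_m(z)-w_0=\bigl(1-(v/A)^m\bigr)^{A^m}=e^{-v^m(1+o(1))}=e^{-|v|^m(1+o(1))}\longrightarrow0.
\]
Since $\cV$ is finite and $w_0\in W$, all these values lie in $W$ for large $m$.

\smallskip
Thus $r:=r_m$ has the required properties once $m$ is large enough.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Take $P=\{\infty\}$ in Theorem \ref{finite}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Fix a bounded open set $U$ with $K\subset U\subset\cD$ on which $f$ is analytic. The components of $\Chat\setminus K$ are disjoint open sets covering the compact set $\Chat\setminus U$, so only finitely many of them are not contained in $U$. Let $P'$ be the set of points of $P$ in these components, and let $K'\subset U$ be the complement of their union. Neither $P'$ nor $K'$ depends on $\varepsilon$.

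The compact set $K'$ consists of $K$ and of components $\Omega\subset U$ of $\Chat\setminus K$. For each such $\Omega$ we have $\partial\Omega\subset K$, so $f(\Omega)\subset\widehat{f(K)}$ by the maximum principle. Hence $f(K')\subset\widehat{f(K)}$. Now apply Theorem \ref{finite} to $K'$ and $P'$.
\end{proof}

The versions of the Mergelyan and Weierstrass theorems in \cite{BL24} also follow.

\begin{cor}[Mergelyan$+$]
Theorem \ref{thmA} remains true if $f$ is only assumed to be continuous on $K$ and analytic in its interior.
\end{cor}

\begin{proof}
Mergelyan's theorem \cite[Theorem 20.5]{Rud87} gives a polynomial $u$ with $\|u-f\|_K<\varepsilon/2$. Apply Theorem \ref{thmA} to $u$ and $\varepsilon/2$, and note that $N_{\varepsilon/2}u(K)\subset N_\varepsilon f(K)$.
\end{proof}

\begin{cor}[Weierstrass$+$]
Let $f$ be a continuous real function on a compact interval $I$, and let $U\supset I$ and $W\supset f(I)$ be open subsets of $\C$. Then $f$ is a uniform limit on $I$ of real polynomials $p$ with $\CP(p)\subset U$ and $\CV(p)\subset W$.
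\end{cor}

\begin{proof}
We may assume $I=[-1,1]$. By the Weierstrass theorem, it suffices to approximate a real polynomial $g$ with $g(I)\subset W$. Let $\ell:=T_d/2$, where $T_d$ is the Chebyshev polynomial. Then $\|\ell\|_I=1/2$ and $\CV(\ell)\subset\{\pm1/2\}$, so $\cV=\emptyset$. The identity $T_d\bigl((w+w^{-1})/2\bigr)=(w^d+w^{-d})/2$ shows that $\{|\ell|\le1\}\subset U\cap g^{-1}(W)$ for large $d$. Fix such a $d$. The real polynomials $g-\ell^m$ converge to $g$ uniformly on $I$, and by Lemma \ref{power}(2) they have the required critical points and values for large $m$.
\end{proof}

\begin{rem}
The hull enters Theorem \ref{thmB} only through the components of $\Chat\setminus K$ that receive no pole. When there are finitely many components, Theorem \ref{finite} shows that one can take $P'=P$ and replace $\widehat{f(K)}$ by $f(K)$.
\end{rem}

\end{document}
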